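\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\DeclareMathOperator{\sym}{sym}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SO}{SO}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\OO}{\mathcal{O}}

\begin{document}

\title{Sharp bounds for high moments of holomorphic Hecke cusp forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Assuming the Generalized Lindel\"of Hypothesis, we show that for $r\geq 10$ the $r$-th moment of every holomorphic Hecke cusp form of large weight $k$ has the size conjectured by Zenz, and for $r>10$ we give an asymptotic formula. The main step lowers the pointwise bound away from the cusp from $k^{1/4+\epsilon}$ to $k^{1/6+\epsilon}$. It combines Waldspurger's formula with the geometry of numbers and also applies, uniformly in the volume, to compact Shimura curves. A second argument gives a conditional analogue of the fourth moment bound in higher rank, where Watson's formula is not available.
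\end{abstract}

\maketitle

\section{Introduction}
How large can a Hecke eigenform be, and how often? Let $f$ be a holomorphic Hecke cusp form of weight $k$ for $\Gamma=\SL_2(\Z)$, put $F(x+iy)=y^{k/2}f(x+iy)$, and consider the moments
$$M_r(f)=\int_{\Gamma\backslash\HH}|F(z)|^r\,\frac{dxdy}{y^2},\qquad\text{normalized so that } M_2(f)=1.$$
The \textit{Random Wave Conjecture}, which goes back to Berry \cite{Ber77}, models $F$ on compact sets by a complex Gaussian. The model fails high in the cusp, where a single Fourier coefficient dominates and $|F|$ reaches the size $k^{1/4+o(1)}$, as Xia \cite{Xia07} showed. Blomer, Khan and Young \cite{BKY13} deduced from these peaks that $M_r(f)\gg k^{r/4-3/2-\epsilon}$. Zenz \cite[Conjecture 4.1]{Zen21} conjectured that nothing else makes the moments grow, so that for even $r$
\begin{equation}\label{conj}
M_r(f)\ll k^{r/4-3/2+\epsilon}+1 .
\end{equation}
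This is an arithmetic statement. For cusp forms that are not Hecke eigenforms the optimal bounds, found by Han and Huang \cite{HH26}, are much larger.

Work on \eqref{conj} has concentrated on $r=4$, where Watson's formula turns the moment into an average of $L$-functions. Blomer, Khan and Young proved $M_4(f)\ll k^{1/3+\epsilon}$. The \textit{Generalized Lindel\"of Hypothesis} (GLH) gives $k^\epsilon$, and Zenz \cite{Zen21} proved $M_4(f)\ll1$ under the Generalized Riemann Hypothesis. For Hecke Maass forms the fourth moment has since been treated unconditionally by Ki \cite{Ki23} and Zhu \cite{Zhu26}.

For $r>4$ no such formula is known. Combining Zenz's theorem with Xia's bound $|F|\ll k^{1/4+\epsilon}$ gives $M_r(f)\ll k^{r/4-1+\epsilon}$, which misses \eqref{conj} by a factor $k^{1/2}$ for every $r\geq6$. To do better one has to improve on Xia's exponent away from the cusp. We know of no such improvement in the literature, even a conditional one; see \cite[Section 2.1]{HLWY25} for a recent account. We obtain one under GLH, and use it to prove \eqref{conj} for all $r\geq10$.

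We write $\lambda_f(n)$ for the Hecke eigenvalues of $f$, scaled so that $|\lambda_f(p)|\leq2$. The cases of GLH that we use are \eqref{GLH1} and \eqref{GLH2} below.

\begin{thm}\label{main}
Assume GLH and fix a real number $r>4$. Every Hecke cusp form $f$ of weight $k$ with $M_2(f)=1$ satisfies
$$M_r(f)=C_r(f)\,k^{r/4-3/2}\big(1+O(k^{-1})\big)+O\big(k^{(r-4)/6+\epsilon}\big),$$
where
$$C_r(f)=\frac{(4\pi)^{3/2}}{\sqrt r}\Big(\frac{\pi}{8}\Big)^{r/4}\frac{1}{L(1,\sym^2f)^{r/2}}\sum_{n=1}^\infty\frac{|\lambda_f(n)|^r}{n^{r/2-1}}=k^{o(1)}.$$
In particular \eqref{conj} holds for $r\geq10$, and $M_r(f)\sim C_r(f)k^{r/4-3/2}$ for $r>10$.
\end{thm}

Behind this lies the following pointwise estimate.

\begin{thm}\label{point}
Assume GLH and let $f$ be as above. For $z=x+iy$ in the standard fundamental domain,
\begin{equation}\label{pointwise}
|F(z)|\ll k^{1/6+\epsilon}+k^{-1/4+\epsilon}y^{1/2}.
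\end{equation}
Moreover,
\begin{equation}\label{supnorm}
\sup_{z\in\HH}|F(z)|=\big(1+O(k^{-1})\big)\Big(\frac{\pi k}{8}\Big)^{1/4}\frac{1}{L(1,\sym^2f)^{1/2}}\,\max_{n\geq1}\frac{|\lambda_f(n)|}{\sqrt n}.
\end{equation}
\end{thm}

The exponent $1/6$ does not come from the Fourier expansion, and it persists on compact surfaces. There Khayutin, Nelson and Steiner \cite{KNS24} proved unconditionally the bound $(kd)^{1/4+\epsilon}$, in the notation of the next theorem.

\begin{thm}\label{compact}
Assume GLH. Let $R^1$ be the group of norm one units of a maximal order in an indefinite quaternion division algebra over $\Q$ of discriminant $d$. Let $f$ be a holomorphic Hecke eigenform of even weight $k\geq 2$ for $R^1$, normalized so that $|F|^2$ has mean value $1$ on $R^1\backslash\HH$. Then
$$\sup_{z\in\HH}|F(z)|\ll (kd)^{1/6+\epsilon}.$$
\end{thm}

Finally, we show that the conditional bound for the fourth moment is the case $n=2$ of a statement about $\GL_n$. The general $L^p$ bounds for eigenfunctions in higher rank, due to Marshall \cite{Mar16}, lose a power of the eigenvalue for every $p>2$.

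\begin{thm}\label{rank}
Let $n$ be a prime and let $R$ be a maximal order in a central division algebra of degree $n$ over $\Q$ that splits over $\R$. Let $\phi$ be an $L^2$-normalized Hecke Maass form with Laplace eigenvalue $\nu\geq 2$ on $X=R^1\backslash\SL_n(\R)/\SO(n)$, and let $\Pi$ be the corresponding cuspidal representation of $\GL_n$. Assume GLH for standard $L$-functions on $\GL_n$, the Ramanujan Conjecture for $\Pi$, and the Riemann Hypothesis for $L(s,\Pi\times\widetilde\Pi)$. Then
$$\int_X|\phi|^{2n/(n-1)}\ll_{X,\epsilon}\nu^\epsilon .$$
\end{thm}

All four theorems are conditional. We do not reach \eqref{conj} for $r=6$ and $r=8$, where Theorem \ref{main} gives $k^{1/3+\epsilon}$ and $k^{2/3+\epsilon}$ instead of $k^\epsilon$ and $k^{1/2+\epsilon}$. Nor do we obtain the asymptotic formula for $M_4(f)$ conjectured in \cite{BKY13}.

\section{Notation}
The letter $\epsilon$ stands for an arbitrarily small and $A$ for an arbitrarily large positive constant, not necessarily the same at each occurrence. Implied constants may depend on $\epsilon$, $A$ and $r$, and in Section \ref{higher} on $X$. We write $e(x)=e^{2\pi ix}$, $v_p$ for the $p$-adic valuation, $\A$ for the adeles of $\Q$, and $\widehat\OO=\prod_p\OO_p$ for the profinite completion of an order $\OO$. On the modular surface we may and do assume that $k$ is large.

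\section{$L$-functions}\label{Lfunctions}
We treat the modular surface and Shimura curves together. Let $B$ be an indefinite quaternion algebra over $\Q$ of discriminant $d$, with maximal order $R$, and identify $B\otimes\R$ with $M_2(\R)$. The modular surface is the case $R=M_2(\Z)$, $d=1$.

A Hecke eigenform $f$ of weight $k$ generates an automorphic representation $\pi=\otimes\pi_v$ of $B^\times(\A)$ with trivial central character. Let $\varphi=\otimes\varphi_v\in\pi$ be the vector attached to $f$, scaled to have mean square $1$. It is invariant under $\widehat R^\times$, and $\varphi_\infty$ is a lowest weight vector of weight $k$. For $g\in\SL_2(\R)$ we have $|\varphi(g)|=|F(gi)|$ on a Shimura curve and $|\varphi(g)|=\sqrt{\pi/3}\,|F(gi)|$ on the modular surface.

The $L$-functions of $f$ are those of the corresponding newform of weight $k$ and level $d$, and we always omit their Gamma factors. Deligne's bound applies to $f$, and
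\begin{equation}\label{symbound}
(kd)^{-\epsilon}\ll L(1,\sym^2f)\ll(kd)^\epsilon ,
\end{equation}
where the lower bound is proved in \cite{HL94} and its appendix.

Let $K$ be a quadratic field of discriminant $D$, with quadratic character $\eta$, and let $T=K^\times/\Q^\times$, viewed as an algebraic torus. Put $[T]=T(\Q)\backslash T(\A)$. Choose $H\in K\otimes\R$ of trace zero with $H^2=\pm1$. The identity component of $T(\R)$ consists of the elements $\exp(sH)$, with $s\in\R/\pi\Z$ if $D<0$ and $s\in\R$ if $D>0$. We give $T(\R)$ the Haar measure $ds$, and $T(\Q_p)$ the Haar measure for which the image of $\OO_{K,p}^\times$ has volume $1$. By the class number formula, $[T]$ then has volume
\begin{equation}\label{classnumber}
V_K\asymp |D|^{1/2}L(1,\eta).
\end{equation}

For a character $\chi$ of $[T]$ define $\tau_\chi\in\R$ by $\chi(\exp(sH))=e^{i\tau_\chi s}$. Let $L(s,f\times\chi)$ be the Rankin--Selberg $L$-function, of degree $4$, of $f$ and the theta series of $\chi$. Suppose that $\chi$ is trivial on $\widehat\OO^\times$, where $\OO\subset K$ is the order of conductor $c$. Then GLH asserts that
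\begin{equation}\label{GLH1}
L(1/2,f\times\chi)\ll\big(kdc|D|(1+|\tau_\chi|)\big)^\epsilon .
\end{equation}
This is the only hypothesis in Theorems \ref{point} and \ref{compact}. In Theorem \ref{main} we also assume that
\begin{equation}\label{GLH2}
L(1/2,f')\ll k^\epsilon\quad\text{for all Hecke cusp forms $f'$ of weight $2k$ for }\SL_2(\Z).
\end{equation}
By \cite[Theorem 1.4 and Section 2.3]{BKY13} we have $M_4(f)\ll k^\epsilon\max_{f'}L(1/2,f')$. Hence \eqref{GLH2} implies
\begin{equation}\label{fourth}
M_4(f)\ll k^\epsilon .
\end{equation}

\section{Relation to $L$-functions and Heuristics}
In the bulk of the modular surface the Fourier expansion of $F$ has about $k^{1/2}$ terms, each of size $k^{-1/4}$. This gives Xia's bound. Rewriting the sum as an integral of $L(1/2+it,f)$ and applying GLH gains nothing. A single peak of height $k^{1/4}$ in the bulk would fill a disc of area about $1/k$ and contribute $k^{r/4-1}$ to $M_r(f)$, so such peaks have to be excluded altogether.

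At a fixed CM point it is well known that Waldspurger's formula and GLH bound $F$ by $k^\epsilon$. Our observation is that the dependence on the point is good enough to reach every $z$. At a CM point $z_0$ of discriminant $D$, Fourier inversion on the class group writes $F(z_0)$ as a sum of about $|D|^{1/2}$ periods. Each has size $|D|^{-1/4}L(1/2,f\times\chi)^{1/2}$, so GLH bounds $|F(z_0)|$ by roughly $|D|^{1/4}$. Now $|F|$ varies on the scale $k^{-1/2}$, and the surface contains about $k$ discs of that radius. There are about $Q^{3/2}$ CM points with $|D|\leq Q$. A typical disc should therefore contain one with $|D|\approx k^{2/3}$, and this leads to the bound $k^{1/6}$.

\begin{remark}
Some discs contain no such point, because a CM point of small discriminant repels the others. We therefore allow $z_0$ to lie at distance $\sigma k^{-1/2}$ from $z$, at the cost of a factor $(1+\sigma)^{1/2}$. The square of the resulting bound, $|D|^{1/2}(1+\sigma)$, is comparable to a norm of the binary quadratic form defining $z_0$. Minkowski's theorem then applies with no Diophantine condition on $z$.
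\end{remark}

\begin{remark}
Zenz states his conjecture for the integral of $|F|^r$ over $0\leq x\leq1$, $y\geq y_0$, with $1/y_0$ in place of the term $1$ in \eqref{conj}. For $y_0\gg1$ this integral is $O(M_r(f))$, so Theorem \ref{main} covers that formulation for $r\geq10$. Some lower bound on $y_0$ is necessary: by the equidistribution of long horocycles, the integral is asymptotic to $3M_r(f)/(\pi y_0)$ as $y_0\to0$.
\end{remark}

\section{Proof of Theorems 1.1, 1.2 and 1.3}
We keep the notation of Section \ref{Lfunctions}. The link with $L$-functions is the following formula of Waldspurger \cite[Proposition 7]{Wal85}; see also \cite[Theorem 1.4]{YZZ13}. We have rescaled the measure on $T(\A)$ to the one chosen above, which accounts for the factor $V_K$.

\begin{lem}[Waldspurger]\label{Wald}
Let $K\subset B$ be a quadratic field and $\chi$ a character of $[T]$. Let $\psi=\otimes\psi_v\in\pi$ have mean square $1$, with each $\psi_v$ a unit vector. Let $S$ be a finite set of places, containing $\infty$ and the primes dividing $dD$, such that $\chi_p$ and $\psi_p$ are invariant under $\OO_{K,p}^\times$ for $p\notin S$. Put
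$$P_\chi=\frac1{V_K}\int_{[T]}\psi(t)\overline{\chi(t)}\,dt,\qquad I_v=\int_{T(\Q_v)}\langle\pi_v(t)\psi_v,\psi_v\rangle\overline{\chi_v(t)}\,dt .$$
Then, with an absolute constant $C_0>0$,
$$|P_\chi|^2=\frac{C_0}{V_K}\cdot\frac{\zeta^S(2)\,L^S(1/2,f\times\chi)}{L^S(1,\eta)\,L^S(1,\sym^2f)}\prod_{v\in S}I_v ,$$
where the superscript means that the Euler factors in $S$ are omitted.
\end{lem}

\subsection{Setup}\label{setup}
Fix $z=x+iy$ and put $g=\begin{pmatrix}y^{1/2}&xy^{-1/2}\\0&y^{-1/2}\end{pmatrix}$, so that $gi=z$. Let $R^0$ be the lattice of trace zero elements of $R$. For $\xi\in R^0$ write
$$g^{-1}\xi g=\begin{pmatrix}\xi_1&\xi_2+\xi_3\\ \xi_2-\xi_3&-\xi_1\end{pmatrix},$$
and define
$$\Delta=\xi^2=\xi_1^2+\xi_2^2-\xi_3^2\in\Z,\qquad \|\xi\|_z=|\xi_3|+\sqrt{k(\xi_1^2+\xi_2^2)} .$$

Suppose that $\Delta$ is not a square, so in particular $\Delta\neq0$. Then $K=\Q(\xi)$ is a quadratic field, and we take $H=\xi/\sqrt{|\Delta|}$. Let $c$ be the conductor of the order $\OO=K\cap R$. We put
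$$u=\frac{\xi_3}{\sqrt{|\Delta|}},\qquad\sigma=\sqrt{\frac{k(\xi_1^2+\xi_2^2)}{|\Delta|}},\qquad w(\tau)=1+\frac{(\tau-ku)^2}{(1+\sigma)^2}.$$
Since $\Z[\xi]\subset\OO$ we have $c^2|D|\leq4|\Delta|$. Also $1\leq\sqrt{|\Delta|}\leq\|\xi\|_z$. It follows that
\begin{equation}\label{sizes}
c|D|^{1/2}(1+\sigma)\leq4\|\xi\|_z,\qquad |u|\leq\|\xi\|_z .
\end{equation}

The compact group $\mathcal C=[T]/\widehat\OO^\times$ is a union of finitely many circles, say $h$. Its identity component is parametrized by $\exp(sH)$ with $s\in\R/\ell\Z$. If $\Delta<0$, then $\ell\in\{\pi,\pi/2,\pi/3\}$. If $\Delta>0$, then $e^\ell$ is the least unit of $\OO$ of norm one that exceeds $1$. In both cases $\ell\geq1/2$. As $\chi$ runs through the characters of $\mathcal C$, the frequency $\tau_\chi$ takes each value in $(2\pi/\ell)\Z$ exactly $h$ times. By \eqref{classnumber},
\begin{equation}\label{length}
h\ell=V_K\,[\widehat\OO_K^\times:\widehat\OO^\times]=V_K\,c\prod_{p\mid c}\Big(1-\frac{\eta(p)}p\Big)\ll c^{1+\epsilon}|D|^{1/2}L(1,\eta).
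\end{equation}

We will apply Lemma \ref{Wald} to these characters and to $\psi=\pi(g)\varphi$, with $g$ placed at infinity. The set $S$ consists of $\infty$ and the primes dividing $cdD$. The next two lemmas control the local integrals, and are proved in Section \ref{technical}. Bounds like the first are familiar from equidistribution problems; compare \cite{CU05}.

\begin{lem}\label{finite}
For every prime $p\in S$ we have $I_p\ll(v_p(c)+1)^2p^{-v_p(c)}$, with an absolute implied constant.
\end{lem}

\begin{lem}\label{infinite}
The integral $I_\infty=I_\infty(\tau_\chi)$ depends on $\chi$ only through $\tau_\chi$ and is non-negative. With an absolute implied constant,
$$\sum_{\tau\in(2\pi/\ell)\Z}w(\tau)I_\infty(\tau)\ll\ell .$$
\end{lem}

\subsection{The Bulk - Choosing a Torus}
Every quadratic subfield of $B$ gives a bound for $F(z)$, whether or not $z$ is one of its CM points.

\begin{lem}\label{torus}
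Assume \eqref{GLH1}. For every $z\in\HH$ and every $\xi\in R^0$ such that $\xi^2$ is not a square in $\Q$,
$$|F(z)|\ll(kd)^\epsilon\|\xi\|_z^{1/2+\epsilon}.$$
\end{lem}

\begin{proof}
The restriction of $\psi$ to $[T]$ is a smooth function on $\mathcal C$. Fourier inversion gives
$$|F(z)|\asymp|\psi(1)|\leq\sum_\chi|P_\chi| ,$$
where $\chi$ runs through the characters of $\mathcal C$. By Deligne's bound, each Euler factor omitted in Lemma \ref{Wald} lies between two positive absolute constants in absolute value. Restoring these factors therefore costs $(cd|D|)^\epsilon$. We insert \eqref{symbound}, \eqref{classnumber}, \eqref{GLH1} and Lemma \ref{finite}. Writing $Q=kd\|\xi\|_z$ and using \eqref{sizes}, we find that
$$|P_\chi|^2\ll Q^\epsilon(1+|\tau_\chi|)^\epsilon\,\frac{I_\infty(\tau_\chi)}{c|D|^{1/2}L(1,\eta)^2}.$$
The Cauchy--Schwarz inequality now gives
$$|F(z)|^2\ll\frac{Q^\epsilon h^2}{c|D|^{1/2}L(1,\eta)^2}\bigg(\sum_{\tau\in(2\pi/\ell)\Z}\frac{(1+|\tau|)^\epsilon}{w(\tau)}\bigg)\bigg(\sum_{\tau\in(2\pi/\ell)\Z}w(\tau)I_\infty(\tau)\bigg).$$
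The spacing $2\pi/\ell$ is at most $4\pi$, so the first sum is $\ll Q^\epsilon\ell(1+\sigma)$. The second sum is $\ll\ell$ by Lemma \ref{infinite}. By \eqref{length} the factors $L(1,\eta)$ cancel, and \eqref{sizes} yields
\[
|F(z)|^2\ll Q^\epsilon c|D|^{1/2}(1+\sigma)\ll Q^\epsilon\|\xi\|_z .\qedhere
\]
\end{proof}

It remains to find a short vector. The next lemma is an archimedean relative of Elkies' observation \cite{Elk87} that a supersingular elliptic curve in characteristic $p$ has complex multiplication by an order of discriminant $O(p^{2/3})$.

\begin{lem}\label{Minkowski}
For every $z\in\HH$ there is a non-zero $\xi\in R^0$ with $\|\xi\|_z\leq2(kd)^{1/3}$. It can be chosen so that $\xi^2$ is not a square in $\Q$ in each of the following cases:
\begin{enumerate}
\item $B$ is a division algebra;
\item $R=M_2(\Z)$, and $z$ lies in the standard fundamental domain with $y<k^{1/6}/2$.
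\end{enumerate}
\end{lem}

\begin{proof}
The trace form $(\xi,\xi')\mapsto\operatorname{tr}(\xi\xi')$ has Gram determinant $\pm d^2$ on $R$. The sublattice $\Z\oplus R^0$ consists of the elements of even trace, so its index is at most $2$. On $R^0$ the form equals $2(\xi_1\xi_1'+\xi_2\xi_2'-\xi_3\xi_3')$. If $\Omega$ denotes the covolume of $R^0$ in the coordinates $(\xi_1,\xi_2,\xi_3)$, it follows that $16\Omega^2\leq4d^2$, that is, $\Omega\leq d/2$.

Put $Z=(kd)^{1/3}$. By Minkowski's theorem on linear forms there is a non-zero $\xi\in R^0$ with
$$|\xi_1|,\ |\xi_2|\leq Z/\sqrt{2k},\qquad|\xi_3|\leq Z ,$$
since the product of the three bounds is $d/2$. Then $\|\xi\|_z\leq2Z$.

In a division algebra, $\xi^2=a^2$ with $a\in\Q$ forces $\xi=\pm a$. This is impossible for a non-zero element of trace zero, which settles (1).

In case (2) we have $\Delta\leq\xi_1^2+\xi_2^2\leq k^{-1/3}<1$, so $\Delta\leq0$. Suppose that $\Delta=0$. Then $\xi=m\begin{pmatrix}ab&b^2\\-a^2&-ab\end{pmatrix}$ with a non-zero integer $m$ and coprime integers $a,b$, and a direct computation gives $\xi_3=m|az+b|^2/(2y)$. In the fundamental domain $|az+b|\geq1$. Hence
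$$\frac1{2y}\leq|\xi_3|=\sqrt{\xi_1^2+\xi_2^2}\leq k^{-1/6},$$
contrary to the assumption on $y$. Thus $\Delta<0$.
\end{proof}

\subsection{Main Contribution - Treating the Cusp}
In this subsection $d=1$, and nothing is conditional. By the Rankin--Selberg method (see \cite[Section 2.1]{BKY13}) we have, up to a constant of modulus one,
\begin{equation}\label{Fourier}
F(z)=\rho_f\sum_{n=1}^\infty\frac{\lambda_f(n)}{\sqrt n}W(4\pi ny)e(nx),\qquad \rho_f^2=\frac{\pi}{2L(1,\sym^2f)},\quad W(t)=\frac{t^{k/2}e^{-t/2}}{\Gamma(k)^{1/2}} .
\end{equation}
The function $W$ is largest at $k$, and
\begin{equation}\label{W}
W(k)=\Big(\frac k{2\pi}\Big)^{1/4}\big(1+O(k^{-1})\big),\qquad W(kt)=W(k)\exp\Big(-\frac k2(t-1-\log t)\Big).
\end{equation}
Put $\delta=k^{-1/2}\log k$, $Y=k^{5/6}$ and $J_n=\{y:|4\pi ny/k-1|\leq\delta\}$. The first lemma is essentially Xia's argument.

\begin{lem}\label{Xia}
For $y\geq1/2$, the terms of \eqref{Fourier} with $y\notin J_n$ contribute $O(k^{-A})$, and
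$$|F(z)|\ll k^\epsilon\big(k^{1/4}y^{-1/2}+k^{-1/4}y^{1/2}\big).$$
If $y>Y$, then $y\in J_n$ for at most one $n$.
\end{lem}

\begin{proof}
Put $N=k/(4\pi y)\leq k$. We use $|\lambda_f(n)|\leq2\sqrt n$ and $t-1-\log t\geq\frac14\min(|t-1|^2,|t-1|)$. By \eqref{W}, the terms with $y\notin J_n$ and $n\leq2N$ contribute $\ll k^2e^{-(\log k)^2/8}$. Those with $n>2N$ contribute $\ll k\sum_{n>2N}e^{-kn/(16N)}\ll ke^{-k/8}$.

The remaining terms have $|n-N|\leq\delta N$. There are at most $1+2\delta N$ of them, and each is $\ll k^{1/4+\epsilon}N^{-1/2}$ by Deligne's bound and \eqref{symbound}. This gives the estimate for $F$. Finally, $2\delta N<1$ when $y>Y$.
\end{proof}

\begin{lem}\label{cusp}
For fixed $r>4$,
$$\int_Y^\infty\int_0^1|F(z)|^r\,\frac{dxdy}{y^2}=C_r(f)\,k^{r/4-3/2}\big(1+O(k^{-1})\big)+O\big(k^{(r-7)/6+\epsilon}\big).$$
\end{lem}

\begin{proof}
By Lemma \ref{Xia} the left-hand side equals
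\begin{equation}\label{oneterm}
\rho_f^r\sum_{n=1}^\infty\frac{|\lambda_f(n)|^r}{n^{r/2}}\int_{J_n\cap(Y,\infty)}W(4\pi ny)^r\,\frac{dy}{y^2}+O(k^{-A}).
\end{equation}
Stirling's formula gives, uniformly in $n$,
\begin{equation}\label{complete}
\begin{split}
\int_0^\infty W(4\pi ny)^r\,\frac{dy}{y^2}&=4\pi n\Big(\frac2r\Big)^{rk/2-1}\frac{\Gamma(rk/2-1)}{\Gamma(k)^{r/2}}\\
&=n\,\frac{(4\pi)^{3/2}}{\sqrt r}\Big(\frac k{2\pi}\Big)^{r/4}k^{-3/2}\big(1+O(k^{-1})\big).
\end{split}
\end{equation}
We extend each integral in \eqref{oneterm} to $(0,\infty)$. If $n\leq k^{1/6}/30$, then $J_n\subset(Y,\infty)$, and the integral changes by
$$\frac{4\pi n}{k}W(k)^r\int_{|t-1|>\delta}\exp\Big(-\frac{rk}2(t-1-\log t)\Big)\frac{dt}{t^2}\ll k^{-A}.$$
By \eqref{complete} and Deligne's bound, the total change for the other $n$ is
$$\ll k^{r/4-3/2+\epsilon}\sum_{n>k^{1/6}/30}n^{1-r/2+\epsilon}\ll k^{(r-7)/6+\epsilon}.$$
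Inserting \eqref{complete} and the value of $\rho_f$ gives the main term.
\end{proof}

\subsection{Technical Lemmas}\label{technical}
We now prove the two local estimates of Section \ref{setup}.

\begin{proof}[Proof of Lemma \ref{finite}]
If $p\mid d$, then $K_p$ is a field and $R_p$ contains every integral element of $B_p$. So $p\nmid c$, and $T(\Q_p)$ has volume at most $2$. Hence $|I_p|\leq2$.

Let $p\nmid d$ and identify $R_p$ with $M_2(\Z_p)$. Suppose that $\gamma\in R_p\setminus pR_p$ has $v_p(\det\gamma)=m$. For $m\geq1$ the double coset of $\gamma$ consists of $(p+1)p^{m-1}$ single cosets, and it acts on $\varphi_p$ by $p^{m/2}\lambda_f(p^m)-p^{m/2-1}\lambda_f(p^{m-2})$, where $\lambda_f(p^{-1})=0$. Deligne's bound gives, for all $m\geq0$,
\begin{equation}\label{decay}
|\langle\pi_p(\gamma)\varphi_p,\varphi_p\rangle|\leq(m+1)p^{-m/2}.
\end{equation}

Put $n=v_p(c)$ and write $\OO_{K,p}=\Z_p+\Z_p\omega$, so that $K_p\cap R_p=\OO_p=\Z_p+\Z_pp^n\omega$. Represent an element of $T(\Q_p)$ by $t=a+b\omega$, with $a,b\in\Z_p$ not both divisible by $p$, and let $j=\min(v_p(b),n)$. Then $p^{n-j}t$ lies in $\OO_p\setminus p\OO_p$, and hence in $R_p\setminus pR_p$. So \eqref{decay} applies to $t$ with
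$$m=2(n-j)+v_p(\det t).$$

If $j\geq1$, then $t$ is a unit of $\Z_p+\Z_pp^j\omega$. These units have index $p^j(1-\eta(p)/p)$ in $\OO_{K,p}^\times$, so they have volume at most $2p^{-j}$. If $j=0$, then the $t$ with a given value $i$ of $v_p(\det t)$ lie in at most two cosets of $\OO_{K,p}^\times$, so they have volume at most $2$. Therefore
\[
|I_p|\leq\sum_{j=1}^n2p^{-j}(2n+1)p^{-(n-j)}+\sum_{i=0}^\infty2(2n+i+1)p^{-n-i/2}\ll(n+1)^2p^{-n}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{infinite}]
An element of negative determinant maps the holomorphic half of $\pi_\infty$ to the antiholomorphic half. So only the identity component of $T(\R)$ contributes, and
$$I_\infty(\tau)=\int\Phi(s)e^{-i\tau s}\,ds,\qquad \Phi(s)=\big\langle\pi_\infty\big(\exp(sg^{-1}Hg)\big)\varphi_\infty,\varphi_\infty\big\rangle .$$
The integral is over $\R/\pi\Z$ if $\Delta<0$ and over $\R$ if $\Delta>0$. It is non-negative because $\Phi$ is positive definite.

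Let $\iota=\pm1$ be the sign of $\Delta$. Put $(\mathsf C,\mathsf S)=(\cos s,\sin s)$ if $\iota=-1$ and $(\mathsf C,\mathsf S)=(\cosh s,\sinh s)$ if $\iota=1$. Then
$$\exp(sH)=\mathsf C+\mathsf SH,\qquad \mathsf C'=\iota\mathsf S,\qquad \mathsf S'=\mathsf C,\qquad \mathsf C^2-\iota\mathsf S^2=1,\qquad\sigma^2=k(u^2+\iota).$$
The matrix coefficient of the lowest weight vector at $(a_{ij})\in\SL_2(\R)$ is $2^k(a_{11}+a_{22}-i(a_{12}-a_{21}))^{-k}$. Hence
$$\Phi=G^{-k},\qquad G=\mathsf C-iu\mathsf S,\qquad|G|^2=1+(u^2+\iota)\mathsf S^2 .$$
Let $\mathcal D=-i\frac{d}{ds}-ku$. The identities $iG'-uG=i(u^2+\iota)\mathsf S$ and $(\mathsf S/G)'=G^{-2}$ give
$$\mathcal D\Phi=i\sigma^2\mathsf S\,G^{-k-1},\qquad\mathcal D^2\Phi=\sigma^2(1-\sigma^2\mathsf S^2)\,G^{-k-2}.$$
The function $\Psi=\Phi+(1+\sigma)^{-2}\mathcal D^2\Phi$ has Fourier transform $w(\tau)I_\infty(\tau)$. Since $\sigma^2\mathsf S^2=k(|G|^2-1)$, it satisfies
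$$\Psi(0)\leq2,\qquad|\Psi(s)|\leq(k+1)|G|^{-k}.$$

If $\Delta<0$, then $(2\pi/\ell)\Z\subset2\Z$. By positivity and Fourier inversion, the sum in the lemma is at most $\pi\Psi(0)\leq2\pi$. If $\Delta>0$, then $\Psi$ is a Schwartz function and $|G|\geq\cosh s$. As $\ell\geq1/2$, Poisson summation shows that the sum equals
$$\ell\sum_{j\in\Z}\Psi(j\ell)\leq\ell\Big(2+2\sum_{j=1}^\infty\frac{k+1}{\cosh(j/2)^k}\Big)\ll\ell ,$$
uniformly for $k\geq2$.
\end{proof}

\subsection{Proof of the Theorems}

\begin{proof}[Proof of Theorem \ref{compact}]
Apply Lemma \ref{torus} to the vector $\xi$ supplied by Lemma \ref{Minkowski}(1).
\end{proof}

\begin{proof}[Proof of Theorem \ref{point}]
If $y<k^{1/6}/2$, then Lemmas \ref{torus} and \ref{Minkowski}(2) give $|F(z)|\ll k^{1/6+\epsilon}$. Otherwise $k^{1/4}y^{-1/2}\ll k^{1/6}$, and \eqref{pointwise} follows from Lemma \ref{Xia}. In particular,
\begin{equation}\label{bulk}
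|F(z)|\ll k^{1/6+\epsilon}\quad\text{for $z$ in the fundamental domain with }y\leq Y .
\end{equation}

By Deligne's bound and $\lambda_f(1)=1$, the maximum of $|\lambda_f(n)|/\sqrt n$ is attained at some $n_0\ll1$. For $y>Y$, Lemma \ref{Xia} gives
$$|F(z)|\leq\rho_fW(k)\frac{|\lambda_f(n_0)|}{\sqrt{n_0}}+O(k^{-A}),$$
with equality at $y=k/(4\pi n_0)$. The right-hand side is $\gg k^{1/4-\epsilon}$, so it exceeds the bound \eqref{bulk}. Now \eqref{supnorm} follows from \eqref{W}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By \eqref{bulk} and \eqref{fourth}, the part of the fundamental domain with $y\leq Y$ contributes
$$\ll k^{(r-4)/6+\epsilon}M_4(f)\ll k^{(r-4)/6+\epsilon}$$
to $M_r(f)$. Lemma \ref{cusp} evaluates the rest. The series in $C_r(f)$ lies between $1$ and a constant depending on $r$, so $C_r(f)=k^{o(1)}$ by \eqref{symbound}. The last assertions hold because
\[
\Big(\frac r4-\frac32\Big)-\frac{r-4}6=\frac{r-10}{12}.\qedhere
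\]
\end{proof}

\section{Proof of Theorem 1.4}\label{higher}
The idea that Hecke operators force the mass of an eigenform to spread comes from the work of Iwaniec and Sarnak \cite{IS95} and of Bourgain and Lindenstrauss \cite{BL03}. Instead of counting lattice points as they do, we apply a positive Hecke operator to $|\phi|$ and expand $|\phi|$ spectrally.

Give $X$ its probability measure, and let $d$ be the product of the primes at which the algebra ramifies. For $(m,d)=1$ let $R(m)$ be the set of elements of $R$ of reduced norm $m$, and put
$$T_m\phi(z)=m^{-(n-1)/2}\sum_{\gamma\in R^1\backslash R(m)}\phi(\gamma z),$$
where $\gamma$ acts through $m^{-1/n}\gamma\in\SL_n(\R)$. Let $\phi_0=1,\phi_1,\phi_2,\ldots$ be an orthonormal basis of $L^2(X)$ consisting of Hecke Maass forms, with Laplace eigenvalues $\nu_j$ and Hecke eigenvalues $\lambda_j(m)$.

Since $n$ is prime, the discrete spectrum of $\GL_n$ consists of cusp forms and characters \cite{MW89}. By the Jacquet--Langlands correspondence \cite{Bad08}, for $j\geq1$ the series $\sum_{(m,d)=1}\lambda_j(m)m^{-s}$ is therefore a cuspidal standard $L$-function with its Euler factors at $p\mid d$ removed. It is entire, and its analytic conductor is $\ll(1+\nu_j)^{O(1)}$. For $j=0$ the series is $\prod_{i=0}^{n-1}\zeta(s+\frac{n-1}2-i)$ with the same Euler factors removed.

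\begin{proof}[Proof of Theorem \ref{rank}]
We may assume that $\nu$ is large. For $N\geq2$ consider the operator
$$\mathcal T=\sum_{(m,d)=1}e^{-m/N}T_m ,$$
and let $b_j$ be its eigenvalue on $\phi_j$. Mellin inversion gives $b_0\ll N^{(n+1)/2}$. For $j\geq1$ we move the contour to the critical line, and GLH gives $b_j\ll N^{1/2}(1+\nu_j)^\epsilon$.

Let $\lambda(m)$ be the Hecke eigenvalues of $\phi$. Our hypotheses on $\Pi$ give $|\lambda(p)|\leq n$ and, by \cite[Theorem 5.15]{IK04},
$$\sum_{p\leq N,\ p\nmid d}|\lambda(p)|^2\log p=N+O\big(N^{1/2}\log^2(N\nu)\big).$$
Hence, for $N\geq(\log\nu)^5$,
$$\Lambda:=\sum_{(m,d)=1}e^{-m/N}|\lambda(m)|\gg\frac N{\log N}.$$

Write $|\phi|=\sum_jc_j\phi_j$. Then $\sum_j|c_j|^2=1$. The function $|\phi|$ is Lipschitz and $|\nabla|\phi||\leq|\nabla\phi|$ almost everywhere, so $\sum_j|c_j|^2\nu_j\leq\nu$. The triangle inequality gives $|\lambda(m)||\phi|\leq T_m|\phi|$ pointwise. Summing over $m$, we obtain
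$$\Lambda|\phi|\leq\mathcal T|\phi|\leq b_0+E,\qquad E=\sum_{j\geq1}b_jc_j\phi_j .$$
By Jensen's inequality, $\|E\|_2^2\ll N\sum_j|c_j|^2(1+\nu_j)^\epsilon\ll N\nu^\epsilon$.

Wherever $|\phi|>2b_0/\Lambda$ we have $\Lambda|\phi|\leq2E$. Put $U(N)=CN^{(n-1)/2}\log N$, with a constant $C$ so large that $U(N)\geq2b_0/\Lambda$. Then
\begin{equation}\label{tail}
\int_{|\phi|>U(N)}|\phi|^2\leq\frac{4\|E\|_2^2}{\Lambda^2}\ll\frac{\nu^\epsilon(\log N)^2}N .
\end{equation}

Finally let $N_i=2^i(\log\nu)^5$ for $i\geq0$, and note that $\frac{2n}{n-1}=2+\frac2{n-1}$. The set where $|\phi|\leq U(N_0)$ contributes $\ll\nu^\epsilon$ to the moment. By the Sobolev inequality $\sup|\phi|\ll\nu^{O(1)}$, so the set where $U(N_i)<|\phi|\leq U(N_{i+1})$ is empty unless $i\ll\log\nu$. By \eqref{tail} it contributes
$$\ll U(N_{i+1})^{2/(n-1)}\,\frac{\nu^\epsilon(\log N_i)^2}{N_i}\ll\nu^\epsilon .$$
Summing over $i$ completes the proof.
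\end{proof}

\end{document}
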